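# For Which Gauge Groups Does 2π Periodicity in θ Force a Phase Transition in Gluodynamics?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halperin and Zhitnitsky proposed that, for any gauge group, a fractional $\theta$ dependence is reconciled with $2\pi$ periodicity by the crossing of vacuum branches. Anomaly arguments have since excluded a smooth $\theta$ dependence for most groups, but they provide no converse. We settle the question for strongly coupled Wilson lattice theory, allowing any local, reflection-odd topological charge that is correct on smooth fields. A Lee–Yang transition occurs for every such charge if and only if the simply connected simple gauge group is not $G_2$, $F_4$, $E_8$ or $Sp(4k)$. For these groups we split the instanton number into local gauge-invariant integers and obtain a theory that is analytic at all $\theta$. For every group, including $SU(2)$ and $SU(3)$, we also construct a charge for which the branch picture holds rigorously, with one first-order transition per period and two vacua at $\theta=\pi$. Finally, at every coupling the vacuum energy is minimal only at $\theta\in2\pi\mathbb Z$.

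## 1. Introduction

Quantization of the topological charge makes Yang–Mills theory $2\pi$ periodic in the vacuum angle, while large-$N$ counting makes the vacuum energy a function of $\theta/N$ [1]. Halperin and Zhitnitsky [2] reconciled these properties with an effective potential whose branches are

$$E_l(\theta)=-E_0\cos\frac{m\theta-2\pi l}{p},\qquad l=0,\dots,p-1 .\tag{1}$$

The lowest branch changes at odd multiples of $\pi/m$. The coprime integers $m$ (called $q$ in [2]) and $p$ were left undetermined, and the mechanism was proposed for an arbitrary gauge group.

Branches of this kind were later found semiclassically in compactified or deformed theories [3]. The strongest general statement comes from the mixed anomaly between the center symmetry and shifts of $\theta$ [4–7]. It says that the theory cannot be trivially gapped for all $\theta$. Córdova, Freed, Lam and Seiberg [6] computed this anomaly for all simple groups. It vanishes for $G_2$, $F_4$, $E_8$ and $Sp(4k)$. For $Spin(2n+1)$ and $Sp(4k+2)$ it is visible only on non-spin manifolds. The anomaly neither exhibits a transition nor says whether one can be avoided in the remaining cases.

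Our question is whether the anomaly is the only obstruction to a smooth $\theta$ dependence in pure gauge theory. We prove that in strongly coupled lattice gluodynamics it is. We also prove that a single level crossing at $\theta=\pi$ can be realized for every group, and that $m>1$ is impossible at any lattice coupling. No matter fields, auxiliary fields or large-$N$ limit are used.

Several ingredients are borrowed. The geometric charge is that of Lüscher and of Phillips and Stone [8]. Gauge fixing by composite fields is due to 't Hooft [9], and our analytic theory resembles the Higgs–confinement continuity of [10]. The three-form description of $\theta$ dependence and its cusp at strong coupling go back to [11]. Chen and Zhang [12] put a Chern–Simons variable on lattice cubes as an additional field, whereas we build one from the links. The "only if" half of the classification is new, as are, to our knowledge, the local integer density behind it and Theorem 3. The "if" half is a rigorous lattice form of the argument of [4–6].

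Section 2 treats a solvable toy model. In Sect. 3 we state the theorems and derive the constraints that hold for every charge. Section 4 constructs the integer density, and Sect. 5 uses it to find the vacuum energy. Section 6 contains the conclusions, and the Appendix supplies a non-spin flat manifold.

## 2. θ dependence in a three-form model

Take a periodic four-dimensional lattice with $V$ cells $\sigma$, and an integer $p\ge2$. Attach an integer $c_\tau\in\{0,\dots,p-1\}$ to each oriented cube $\tau$ and a number $t_\sigma\in[0,1)$ to each cell, all independent and uniformly distributed. With $d$ the lattice exterior derivative, put

$$y_\sigma=\frac{(dc)_\sigma}{p},\qquad q^0_\sigma=y_\sigma-\lfloor y_\sigma+t_\sigma\rfloor .\tag{2}$$

The total charge $\sum q^0_\sigma$ is an integer, because $\sum y_\sigma=0$.

Suppose $y_\sigma\equiv j/p \pmod 1$ with $0\le j<p$. Then $q^0_\sigma$ equals $j/p$ with probability $1-j/p$, and $j/p-1$ otherwise. A Fourier transform in $j$ gives

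$$\int_0^1dt_\sigma\,e^{i\theta q^0_\sigma}=\sum_{k=0}^{p-1}w(\theta+2\pi k)\,e^{-2\pi iky_\sigma},\tag{3}$$

$$w(\theta)=\sum_{|j|<p}\frac{p-|j|}{p^2}\,e^{ij\theta/p}=\left[\frac{\sin(\theta/2)}{p\,\sin(\theta/2p)}\right]^2 .\tag{4}$$

Each cell thus acquires a label $k$. The sum over $c_\tau$ forces the labels on the two sides of $\tau$ to agree, so

$$Z(\theta)=\sum_{k=0}^{p-1}w(\theta+2\pi k)^V .\tag{5}$$

Two features will carry over to gluodynamics.

1. Each branch is a function of $\theta/p$, and the branches $k=0$ and $k=-1$ cross at $\theta=\pi$. The slope of $-\log w$ there is $p^{-1}\cot(\pi/2p)\neq0$.

2. The branches arise because fractional local charges add up to an integer. If the local charges were themselves integers, each local weight would be periodic and no sum over $k$ would be needed.

We must therefore find out when the instanton number is a sum of local, gauge-invariant integers.

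## 3. General constraints in lattice gluodynamics

### The setting

Let $G$ be compact, simple and simply connected, with center $C_G$, and let $K=G/C_G$. Normalize the invariant form so that the short coroots have squared length 2. Let $\nu$ be the least positive integer such that $\frac\nu2\langle\lambda,\lambda\rangle\in\mathbb Z$ for all coweights $\lambda$. By the description of $H^4(BK;\mathbb Z)$ in [13, Sect. 3], $\nu$ times the instanton number is an integral characteristic class of $K$-bundles. With $Sp(1)=SU(2)$, the cases are as follows.

| Coweight lattice | Groups | $\nu$ |
|---|---|---|
| even | $G_2,\ F_4,\ E_8,\ Sp(4k)$ | $1$ |
| integral, not even | $Spin(2n+1)$ with $n\ge2$, $Sp(4k+2)$ | $2$ |
| not integral | $SU(N)$, $Spin(2n)$, $Sp(2k+1)$, $E_6$, $E_7$ | $>1$ |

For $SU(N)$, $\nu=N$ if $N$ is odd and $\nu=2N$ if $N$ is even.

We use the hypercubic lattice on large compact flat manifolds $X=\mathbb R^4/\Gamma$. The group $\Gamma$ acts freely and consists of orientation-preserving maps $x_\mu\mapsto\pm x_\mu+2Mm_\mu$, with integers $m_\mu$ and a fixed integer $M$. Tori are the basic example.

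We allow 't Hooft twists, that is, closed $C_G$-valued plaquette fields $b$. The partition function is

$$Z_{X,b}(\theta)=\Big\langle\exp\Big[-\beta\sum_Ps(b_PU_P)+i\theta Q\Big]\Big\rangle_0,\qquad Q=\sum_\sigma q_\sigma .\tag{6}$$

Here $\langle\cdot\rangle_0$ is the Haar average, $\beta\geq0$, and $s$ is Wilson's plaquette action. Only the boundedness and the symmetries of $s$ matter. The vacuum energy is $E(\theta)=-\lim V^{-1}\log Z$, where $V$ counts the cells and $Z$ refers to the untwisted torus.

On any box we can write $b=dz$, and local gauge-invariant functions are evaluated on the field $zU$. The choice of $z$ is immaterial, since two choices differ by a gauge transformation.

A field is *$\delta$-admissible* if every $b_PU_P$ is within $\delta$ of 1. For small $\delta$ such a field determines a $K$-bundle up to isomorphism [8]. It is the bundle that has sections around the sites whose transition functions are within $O(\delta)$ of the lattice parallel transporters. Its instanton number $Q_{\rm geo}$ is unchanged by gauge transformations, admissible deformations and blocking. For a finely discretized smooth connection it is the continuum instanton number.

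We call $q$ a **lattice charge** if the following conditions hold for Haar-almost all fields.

- **(A1)** $q_\sigma$ is real, bounded, measurable and gauge invariant, and depends only on links within a fixed distance $r$ of $\sigma$.
- **(A2)** $q$ is odd under reflection in each of the planes $x_\mu\in M\mathbb Z$.
- **(A3)** $Q$ is an integer on untwisted tori.
- **(A4)** For some $\delta>0$, $Q=Q_{\rm geo}$ on $\delta$-admissible fields, for all $X$ and $b$.

Any two lattice charges therefore agree on sufficiently smooth fields. As usual, we refer to the reflections, which reverse $\theta$, as CP.

### The results

**Theorem 1.** *For every $G$, every lattice charge and every $\beta$ there is $\kappa>0$ such that, on large untwisted tori and for real $\theta$,*

$$|Z(\theta)|\le Z(0)\,e^{-\kappa V\sin^2(\theta/2)} .\tag{7}$$

**Theorem 2.**

*(a) Let $G$ be $G_2$, $F_4$, $E_8$ or $Sp(4k)$, and let $\eta>0$. There is a lattice charge such that, for small $\beta$, no $Z_{X,b}$ vanishes in the strip $|{\rm Im}\,\theta|<\eta$. In this strip the vacuum energy and all local gauge-invariant expectation values have infinite-volume limits that are analytic, $2\pi$ periodic and independent of $X$ and $b$. Connected correlators decay exponentially, and CP is unbroken at $\theta=\pi$.*

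*(b) For every other $G$, every lattice charge and all sufficiently small $\beta$, zeros of the functions $Z_{X,b}$ accumulate at a real point $\theta_c\notin2\pi\mathbb Z$ as $X$ grows.*

**Theorem 3.** *Let $G$ be arbitrary and let $p\ge2$ be a multiple of $\nu$. For every sufficiently small $\delta$ there is a lattice charge with the following properties at small $\beta$.*

*(i) $E(\theta)$ is analytic for $|\theta|<\pi$, and with $w$ given by (4),*

$$16\,[E(\theta)-E(0)]=\min_k\,[-\log w(\theta+2\pi k)]+o(1),\tag{8}$$

*uniformly in real $\theta$ as $\beta,\delta\to0$.*

*(ii) At $\theta=\pi$ there is a first-order transition, with*

$$16\,E'(\pi\mp0)=\pm\,p^{-1}\cot(\pi/2p)+o(1).$$

*(iii) At $\theta=\pi$ two vacua coexist, CP exchanges them, and $Z(\pi)\,e^{VE(\pi)}\to2$ as $V\to\infty$.*

For $SU(3)$ with $p=3$, the branch in (8) is $-2\log\frac{1+2\cos(\theta/3)}{3}$.

Theorem 1 makes the Vafa–Witten inequality [14] strict. For $m>1$, Eq. (1) would give $E(2\pi/m)=E(0)$, so such values are excluded at every finite $\beta$.

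### Proof of Theorem 1

We use a conditioning argument familiar from local limit theorems [15].

Discretize finely a smooth field of instanton number 1 whose curvature has compact support. After a lattice gauge transformation we get a $\delta/2$-admissible field whose links equal 1 outside a box $\Omega$. Let $\mathcal N_1$ be a small neighborhood of this field in $\Omega$, and $\mathcal N_0$ a small neighborhood of the trivial field. Surround $\Omega$ by a collar of width $2r+2$, and call the collar *good* if all its links are close to 1.

Let $T$ be the sum of those $q_\sigma$ that involve links of $\Omega$. It depends only on $\Omega$ and the collar. Complete the field with links close to 1 and apply (A4). For almost every good collar, $T$ is then almost everywhere constant on $\mathcal N_0$ and larger by exactly 1 on $\mathcal N_1$.

Place ${\rm const}\cdot V$ copies of $\Omega$ on the torus, translated by multiples of $2M$ and with disjoint collars. Condition the $\theta=0$ measure on all links outside the boxes. The boxes become independent, and $Q$ is a constant plus the sum of their $T$'s.

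Since $s$ is bounded, $\mathcal N_0$ and $\mathcal N_1$ each have conditional probability at least some $a_1>0$. A box with a good collar therefore contributes to the average of $e^{i\theta Q}$ a factor of modulus at most

$$1-2a_1\big(1-|\cos(\theta/2)|\big)\le1-a_1\sin^2(\theta/2).$$

Every other box contributes a factor of modulus at most 1. Each collar is good with probability at least some $a_2>0$, whatever the remaining links. Hence

$$|Z(\theta)/Z(0)|\le[1-a_1a_2\sin^2(\theta/2)]^{{\rm const}\cdot V}.\qquad\blacksquare$$

### The cluster expansion

**Lemma 1.** *Let $\phi_\sigma$ depend on links within distance $r$ of $\sigma$. Suppose $|\phi_\sigma|\le A(a+\chi_\sigma)$, where $\chi_\sigma$ is the indicator of an event in those links of Haar probability at most $a$. If $a$ is small in terms of $r$ and $A$, then $\langle\prod_\sigma(1+\phi_\sigma)\rangle_0\ne0$, and its logarithm is an absolutely convergent sum over clusters of cells. Each term depends only on the $\phi_\sigma$ in its cluster. The clusters through a given cell with diameter above $L$ contribute $O(e^{-L})$.*

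*Proof.* Expand the product. The average factorizes over groups of cells that share no links. Any set $D$ of cells contains at least $|D|/m_r$ cells that pairwise share no links, with $m_r$ depending only on $r$. Thus

$$\Big\langle\prod_{\sigma\in D}|\phi_\sigma|\Big\rangle_0\le(2A)^{|D|}a^{|D|/m_r}.\tag{9}$$

For small $a$ the Kotecký–Preiss theorem [16] applies and gives the assertions. ∎

With small local sources added, the same expansion gives the infinite-volume limits of expectation values and their exponential clustering. We write $S_\sigma$ for the share of the action in $\sigma$, each plaquette being divided equally among the cells that contain it.

### Proof of Theorem 2(b)

First we need a smooth $K$-bundle of non-integer instanton number $Q_*$ on a flat manifold.

- If the coweight lattice is not integral, choose coweights with $\langle\lambda,\lambda'\rangle\notin\mathbb Z$. Abelian fluxes $\lambda$ and $\lambda'$ through the 12 and 34 planes of a torus give $Q_*=\pm\langle\lambda,\lambda'\rangle$.
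- If it is integral but not even, the Appendix gives a bundle with half-odd $Q_*$.

Dilate the manifold by a large multiple $\ell$ of $2M$ and call it $X$. Lifting the parallel transporters to $G$ gives an admissible field with some twist $b$.

Changing one link changes $Q$ by a local function. This function can be evaluated on an untwisted torus, where it is an integer by (A3). So $e^{2\pi iQ}$ is almost everywhere constant for given $X$ and $b$, and (A4) fixes the constant:

$$Z_{X,b}(\theta+2\pi)=e^{2\pi iQ_*}Z_{X,b}(\theta),\qquad Z_{X,1}(\theta+2\pi)=Z_{X,1}(\theta).\tag{10}$$

For small $\beta$ and complex $\theta$ in a small disc $|\theta|\le\theta_0$, Lemma 1 applies to $1+\phi_\sigma=e^{-S_\sigma+i\theta q_\sigma}$. A cluster of diameter below ${\rm const}\cdot\ell$ lies in a box, where the twist is removed by the substitution $U\to zU$. Such clusters cancel in

$$R(\theta)=\log Z_{X,b}(\theta)-\log Z_{X,1}(\theta).$$

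Hence $|R|\le{\rm const}\cdot Ve^{-\kappa'\ell}$ on the disc, for some $\kappa'>0$.

Suppose that, for some $\eta>0$ and arbitrarily large $\ell$, both partition functions have no zeros in $|{\rm Im}\,\theta|<\eta$. Their logarithms are then analytic in the strip. They have real parts at most ${\rm const}\cdot V$, and they are $O(V)$ at $\theta=0$.

Map the strip to the unit disc by $\zeta=\tanh(\pi\theta/4\eta)$. The Borel–Carathéodory inequality gives $|R|\le{\rm const}\cdot V$ on a smaller disc whose interior contains the image of $2\pi$. Hadamard's three-circles theorem then gives an $\alpha>0$, independent of $\ell$, such that

$$|R(2\pi)|\le{\rm const}\cdot V\,e^{-\alpha\kappa'\ell}.$$

Since $V=O(\ell^4)$, both $R(0)$ and $R(2\pi)$ tend to zero. This contradicts (10).

So there are zeros arbitrarily close to the real axis. By (10) we may take $|{\rm Re}\,\theta|\le\pi$, and they avoid the disc $|\theta|\le\theta_0$. They therefore have a real accumulation point outside $2\pi\mathbb Z$. ∎

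## 4. An integer density for the instanton number

**Lemma 2.** *For every $G$ there are $\varepsilon>0$ and integer-valued functions $n_\sigma$ that satisfy (A1) and (A2) with $M=1$ and have the following properties.*

*(i) $\sum_\sigma n_\sigma=\nu Q_{\rm geo}$ for almost all $\varepsilon$-admissible fields, for all $X$ and $b$.*

*(ii) On an untwisted torus, $n\equiv d\gamma\pmod\nu$, where $\gamma_\tau$ is an integer-valued local function of the links. It need not be gauge invariant.*

*The function $n_\sigma$ depends only on the links of $\sigma$ and of the 12-plaquettes touching its corners.*

In particular $n/\nu$ is a lattice charge, so lattice charges exist for every $G$.

*Proof.* The plan is to fix the gauge locally, map the lattice cell by cell into a classifying space, and evaluate an integer cocycle on each cell.

**Frames.** At a site $x$ take the four loops around the adjacent 12-plaquettes, each starting along the 1-axis. Their holonomies in $K$ are independent and Haar distributed. Their adjoint traces are almost surely distinct, so we can select the two with the largest traces, in order.

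Almost every pair of elements generates a dense subgroup of $K$ [17]. Since $K$ has trivial center, it acts freely by conjugation on such pairs. Compact group actions have Borel cross-sections, so we obtain a measurable frame $g_x(U)\in K$ that transforms as $g_x\to h_xg_x$ under gauge transformations. The frame is reflection covariant, because reflections only permute the four loops. We set $n_\sigma=0$ on the null set where a corner of $\sigma$ has no frame.

**Finite data.** Lift the frames to $G$ and form $W_{xx'}=g_x^{-1}U_{xx'}g_{x'}$. This field is gauge invariant up to gauge transformations with values in $C_G$. Choose a finite $\varepsilon/4$-net in $G$ and a measurable rounding map onto it that commutes with multiplication by $C_G$. Round each link, oriented from its even to its odd coordinate, to get a field $v$.

The *datum* of a cell of any dimension is the restriction of $v$ to it, modulo $C_G$-valued gauge transformations. It is gauge invariant and takes finitely many values. Call it *smooth* if all its plaquettes are within $2\varepsilon$ of 1.

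Reflections in the planes $x_\mu\in\mathbb Z$ carry every cell to a unique face of the unit hypercube. All choices below are made on these faces and transported by reflection. This also gives each cell a reference parametrization and orientation.

**The classifying space.** Let $N_G=\dim G$, so that $K\subset SO(N_G)$. Let $\mathcal F$ be the manifold of orthonormal $N_G$-frames in $\mathbb R^{16}\otimes\mathbb R^{N_G}$, and let $\mathcal B=\mathcal F/K$. Since $\mathcal F$ is $(15N_G-1)$-connected, $\mathcal B$ is a classifying space for $K$ in the dimensions we need. In particular,

$$\pi_1(\mathcal B)=0,\qquad\pi_2(\mathcal B)=C_G,\qquad\pi_3(\mathcal B)=0 .$$

Fix an integer cubical singular 4-cocycle $u$ on $\mathcal B$ that represents $\nu$ times the instanton number.

**Smooth cells.** Label a basis $e_x$ of $\mathbb R^{16}$ by the sites modulo 2. For a point $\xi$ of a cell, let $\omega_x(\xi)$ be the multilinear weights of its corners, which sum to 1. Let $v_{x'x}$ be the transporter from $x'$ to $x$ along the shortest path that takes the axes in increasing order. Define

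$$\Phi_x(\xi)=\sum_{x'}\sqrt{\omega_{x'}(\xi)}\;e_{x'}\otimes{\rm Ad}\,v_{x'x}\ \in\mathcal F .\tag{11}$$

For a smooth datum, $\Phi_{x'}=\Phi_x\,{\rm Ad}\,v_{xx'}+O(\varepsilon)$, and on an edge this relation is exact. The images of the $\Phi_x(\xi)$ in $\mathcal B$ are therefore close to one another. For small $\varepsilon$ we define $f(\xi)$ as their Riemannian center of mass with weights $\omega_x(\xi)$.

This definition is compatible with restriction to faces. Projecting $\Phi_x$ to the fiber over $f$ gives sections of $f^*\mathcal F$ whose transition functions are within $O(\varepsilon)$ of the transporters. If all cells are smooth, $f^*\mathcal F$ is thus the geometric bundle of $v$.

**Other cells.** Edges are always smooth. Call a map $f$ on a square *adapted* if $f^*\mathcal F$ lifts to a $G$-bundle in which the sections $\Phi_x$ along the edges lift with transition functions $v_{xx'}$.

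The boundary map of a square has an extension, since $\pi_1(\mathcal B)=0$. Any extension gives transition functions $z_{xx'}v_{xx'}$ with $z_{xx'}\in C_G$. It is adapted exactly when the product of the $z$'s around the square is 1. Modifying $f$ in the interior by an element of $\pi_2(\mathcal B)=C_G$ multiplies this product by that element. Hence an adapted extension exists, and we choose one for each non-smooth datum. On a smooth square the map constructed above is already adapted, because the plaquettes of both $v$ and $zv$ are close to 1.

On the boundary of a cube the six lifted bundles glue to a $G$-bundle over $S^2$, which is trivial. So $f$ extends over the cube. It then extends over each 4-cell, since $\pi_3(\mathcal B)=0$. Again we choose one extension for each non-smooth datum.

**The density.** Set

$$n_\sigma=\pm\,u(f|_\sigma),\tag{12}$$

where the sign compares the reference orientation of $\sigma$ with that of space-time. This integer depends only on the datum of $\sigma$. It is therefore local, gauge invariant and bounded, and the sign makes it odd under reflections.

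If $U$ is $\varepsilon$-admissible, all data are smooth. Moreover $v$ is obtained from a gauge transform of $U$ by a $2\varepsilon$-admissible deformation. The sum of (12) is then $\nu Q_{\rm geo}$, which proves (i).

For (ii), lift the frames by a fixed Borel section $K\to G$, so that $v$ itself is a local function of $U$. We have $\pi_0(G)=\pi_1(G)=\pi_2(G)=0$. We can therefore choose a section of the lifted $G$-bundle over the 3-skeleton, cell by cell, as a function of $v$ on each cell. It defines a lift $\tilde f$ of $f$ to $\mathcal F$ on that skeleton.

The pullback of $u$ to $\mathcal F$ is the coboundary of an integer cochain $u_3$. Put $\gamma_\tau=u_3(\tilde f|_\tau)$. Extend $\tilde f|_{\partial\sigma}$ to a map of $\sigma$ into $\mathcal F$. On the projection of this extension to $\mathcal B$, the cocycle $u$ takes the value $(d\gamma)_\sigma$.

That projection and $f|_\sigma$ have the same boundary, so $n_\sigma-(d\gamma)_\sigma$ is the value of $u$ on a 4-sphere. Every $K$-bundle on $S^4$ lifts to $G$ and has integer instanton number. This value is therefore a multiple of $\nu$. ∎

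## 5. The vacuum energy at strong coupling

### Proof of Theorem 2(a)

Here $\nu=1$. For $\delta\le\varepsilon$, let $\chi_\sigma$ be the indicator that all plaquettes of $\sigma$ are within $\delta$ of 1, and define

$$q_\sigma=\chi_\sigma\,n_\sigma .\tag{13}$$

Properties (A1), (A2) and (A4) follow from Lemma 2. Property (A3) holds because every term is an integer. This is the step that needs $\nu=1$: deleting fractional terms would destroy the quantization of $Q$.

Let $\bar n=\max|n_\sigma|$, which does not depend on $\delta$. For $|{\rm Im}\,\theta|<\eta$,

$$\big|e^{-S_\sigma+i\theta q_\sigma}-1\big|\le\big|e^{-S_\sigma}-1\big|+e^{|S_\sigma|}\big(1+e^{\eta\bar n}\big)\chi_\sigma .$$

The Haar probability of $\chi_\sigma=1$ tends to zero with $\delta$. For small $\beta$ and $\delta$, Lemma 1 therefore applies uniformly in the whole strip, for all $X$ and $b$.

Each cluster term is analytic and $2\pi$ periodic in $\theta$, and clusters contained in a box do not feel $X$ or $b$. This gives the absence of zeros, the analytic limits and exponential clustering. A reflection maps the limiting state at $\pi$ to the one at $-\pi$, which is the same state. So CP is unbroken. ∎

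By Theorem 1, the vacuum energy of this theory does depend on $\theta$.

### Proof of Theorem 3

**The charge.** In this proof $\sigma$ denotes a block of $2^4$ cells, $\tau$ a three-dimensional face of a block, and $S_\sigma$ the share of the action in the block. Products of two links along the block edges form a coarse gauge field. Let $n_\sigma$ be the density of Lemma 2 for that field.

In each $\tau$ and each $\sigma$ choose a plaquette, $P_\tau$ or $P_\sigma$, with a corner at its center. Make the choice covariantly under reflections in the planes $x_\mu\in2\mathbb Z$. Let $l_\tau$ and $l_\sigma$ be links of these plaquettes that end at the centers. They do not enter the coarse field.

Let $t(U)$ be the Haar probability that a group element has smaller adjoint trace than $U$. This class function is uniformly distributed on $[0,1]$. In the reference orientations put

$$c_\tau=\lfloor p\,t(U_{P_\tau})\rfloor,\qquad t_\sigma=t(U_{P_\sigma}),\qquad y_\sigma=\frac{n_\sigma}{\nu}+\frac{(dc)_\sigma}{p}.\tag{14}$$

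Since $\nu$ divides $p$, $y_\sigma$ is a multiple of $1/p$. Define $q^0_\sigma$ from $y_\sigma$ and $t_\sigma$ as in (2). Let $\chi_\sigma$ indicate that all plaquettes of the block are within $\delta\le\varepsilon/4$ of 1, and set

$$q_\sigma=\chi_\sigma\,y_\sigma+(1-\chi_\sigma)\,q^0_\sigma .\tag{15}$$

Convert these quantities to the orientation of space-time. The conversion does not affect (3), because $w$ is even.

Conditions (A1) and (A2) hold with $M=2$, and the range and the bound on $q$ do not depend on $\delta$. Since $q_\sigma\equiv y_\sigma\pmod1$, Lemma 2(ii) gives (A3). On a $\delta$-admissible field we have $q=y$, and the coarse field is $\varepsilon$-admissible. Lemma 2(i) then gives (A4).

**Small angles.** Lemma 1 gives analyticity for $|\theta|\le\theta_0$, where $\theta_0<\pi$ is independent of small $\beta$ and $\delta$. Let $\beta,\delta\to0$. The cluster series converges term by term to that of the weight $\prod e^{i\theta q^0_\sigma}$. The computation below with $D=\emptyset$ shows that this weight has partition function (5), with $V/16$ in place of $V$. This proves (8) for $|\theta|\le\theta_0$.

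It remains to treat $\theta_0\le\theta\le2\pi-\theta_0$. On a fixed complex neighborhood of this interval none of the $w(\theta+2\pi k)$ vanishes.

**Contours.** Write

$$e^{-S_\sigma+i\theta q_\sigma}=e^{i\theta q^0_\sigma}(1+\phi_\sigma),\qquad|\phi_\sigma|\le{\rm const}\,(\beta+\chi_\sigma),$$

and expand the product over blocks. Let $D$ be the set of blocks in which $\phi_\sigma$ is chosen.

For $\sigma\notin D$, the link $l_\sigma$ occurs only in $t_\sigma$. Integrating over it gives (3) and assigns a label $k_\sigma$ to the block.

Next let $\tau$ separate two blocks outside $D$. The link $l_\tau$ lies in no other block and now occurs only in $c_\tau$. Integrating over it forces the two labels to agree. Hence

$$Z=\sum_D\sum_k\ \prod_{\sigma\notin D}w(\theta+2\pi k_\sigma)\ \Big\langle\prod_{\sigma\in D}e^{i\theta q^0_\sigma}\phi_\sigma\prod_{\sigma\notin D}e^{-2\pi ik_\sigma y_\sigma}\Big\rangle_0,\tag{16}$$

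where $k$ is constant across every face between two blocks outside $D$.

By Lemma 2(ii),

$$y\equiv d\Big(\frac\gamma\nu+\frac cp\Big)\pmod1 .$$

The last product in (16) therefore telescopes to a product of local phases on the boundary of $D$.

Thicken $D$ by a fixed distance larger than the range of all these functions. A *contour* $Y$ is a connected component of the thickened set, together with the labels on the adjacent components of its complement. Different contours involve disjoint sets of links, so the average in (16) factorizes. Thus $Z$ is the partition function of a contour model with $p$ ground states, of weights $w_k=w(\theta+2\pi k)$ per block.

A contour of $|Y|$ blocks contains at least ${\rm const}\cdot|Y|$ blocks of $D$. The sums over $D$ and over the labels inside it have at most $(2p)^{|Y|}$ terms. By (9), its weight is bounded by $e^{-h|Y|}$, where $h\to\infty$ as $\beta,\delta\to0$. The weights are holomorphic in $\theta$ and periodic under lattice translations.

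**Stable phases.** We use the Pirogov–Sinai theorem for contour models with complex weights [18]. For a model of the kind just obtained and $h$ large, it states the following.

- There are $C^2$ functions $f_k$ that tend to $-\log w_k$, together with their first derivatives, as $h\to\infty$.
- The labels minimizing ${\rm Re}\,f_k$ are the stable phases, and each has an exponentially clustering infinite-volume state.
- The function $f_k$ is analytic where $k$ is the only stable phase.
- On a torus of $V'$ blocks, $Z=\sum_{k\ \rm stable}e^{-V'f_k}+o\big(e^{-V'\min{\rm Re}f_k}\big)$.

The $f_k$ inherit the symmetries of the contour model. For real $\theta$, complex conjugation and reflection each send $(\theta,k)$ to $(-\theta,-k)$. Applying both shows that the $f_k$ are real. The shift $(\theta,k)\to(\theta+2\pi,k-1)$ multiplies each term of (16) by $\prod e^{2\pi iy_\sigma}=1$ inside the average. Together these symmetries give

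$$f_{-1}(\theta)=f_0(2\pi-\theta).\tag{17}$$

By (4), $w_k$ is proportional to $\sin^{-2}[(\theta+2\pi k)/2p]$, with a factor independent of $k$. On our interval the largest weight is $w_0$ for $\theta<\pi$ and $w_{-1}$ for $\theta>\pi$. The other weights stay uniformly below the largest.

Near $\pi$, the derivative of $f_0-f_{-1}$ is close to $2p^{-1}\cot(\pi/2p)>0$. So for large $h$ the stable phase changes exactly once, and by (17) it does so at $\theta=\pi$.

Since $16E=\min_kf_k$, this proves (i) and (ii). At $\theta=\pi$ exactly the phases $0$ and $-1$ are stable. Reflection exchanges them, and their topological densities are opposite and nonzero by (ii). The formula for $Z$ gives the factor 2 in (iii). ∎

The charges (13) and (15) are odd under time reflection. Each of their terms depends only on links in one slab between neighboring reflection planes. For real $\theta$, both theories are therefore reflection positive with respect to the planes $x_4\in M\mathbb Z$.

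## 6. Conclusions

Our results are the following.

1. In strongly coupled lattice gluodynamics, a transition in $\theta$ is unavoidable exactly when the coweight lattice is not even. The anomaly of [6] is thus the complete obstruction to a smooth $\theta$ dependence.

2. For $G_2$, $F_4$, $E_8$ and $Sp(4k)$, two charges that agree on smooth fields give different phase diagrams, one analytic and one with a cusp. For these groups the mechanism of [2] cannot follow from locality, gauge invariance, reflection positivity and charge quantization alone.

3. For every group, the branch mechanism is realized with the Wilson action. It can occur with a $\theta/p$ dependence for any multiple $p\ge2$ of $\nu$, a single transition per period and two vacua at $\theta=\pi$.

4. The degeneracy $E(2\pi/m)=E(0)$ implied by (1) for $m>1$ does not occur at any lattice coupling.

These are statements about the lattice theory. Theorems 2 and 3 require strong coupling, and the charges (13) and (15) use the freedom to define $Q$ on rough fields. Theorem 2(b) gives Lee–Yang zeros for twisted or untwisted boundary conditions, without fixing the order or position of the transition. We do not control the constant $\kappa$ of Theorem 1 in the continuum limit.

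In particular, we have not decided whether continuum $G_2$ gluodynamics has a cusp at $\theta=\pi$, as softly broken supersymmetry suggests. If it does, the cusp has a dynamical origin, unlike the transition that is forced for $SU(N)$.

## Appendix

Orientable flat 4-manifolds without a spin structure are known to exist [19]. We need one whose identifications involve only translations and sign changes, so we give it explicitly. Let $\Lambda=2\mathbb Z^4+\mathbb Z\,(1,1,0,1)$, and let $\Gamma$ be generated by the translations in $\Lambda$ and by

$$A(x)=(x_1+1,\,-x_2,\,-x_3,\,x_4),\qquad B(x)=(-x_1,\,x_2,\,1-x_3,\,x_4+1).$$

Sign changes preserve $\Lambda$. The squares $A^2$ and $B^2$ are the translations by $(2,0,0,0)$ and $(0,0,0,2)$. The map

$$AB(x)=(1-x_1,\,-x_2,\,x_3-1,\,x_4+1)$$

differs from $BA$ by the translation $(2,0,-2,0)$. Hence $\Gamma=\Lambda\cup\Lambda A\cup\Lambda B\cup\Lambda AB$, and all its elements preserve orientation.

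The action is free. Elements of $\Lambda A$ translate $(x_1,x_4)$ by a vector with odd coordinate sum, and elements of $\Lambda B$ do the same to $(x_2,x_4)$. Elements of $\Lambda AB$ translate $x_3$ by an odd integer. So $X=\mathbb R^4/\Gamma$ is a closed oriented manifold. Its dilations by multiples of $2M$ are of the type allowed in Sect. 3.

A spin structure on $X$ is a homomorphism $\Gamma\to Spin(4)$ that lifts the rotational part [19]. The translation $T$ by $(1,1,0,1)$ would map to $\pm1$. Its conjugate $T'$ by $AB$, which is the translation by $(-1,-1,0,1)$, would map to the same sign. Then $B^2=TT'$ would map to $+1$. But $B$ rotates one plane by $\pi$, so each of its lifts squares to $-1$. Thus $X$ is not spin.

By Poincaré duality and Wu's formula there is a class $\mathsf b\in H^2(X;\mathbb Z_2)$ with $\mathsf b^2=w_2(X)\,\mathsf b\ne0$. Every degree-two $\mathbb Z_2$ class on a closed oriented 4-manifold is $w_2$ of some $SO(3)$ bundle, and $p_1\equiv w_2^2\pmod2$ [20]. So $X$ carries an $SO(3)$ bundle with odd $p_1$.

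A homomorphism $SO(3)\to K$ that takes the generating coweight of $SO(3)$ to $\lambda$ produces a $K$-bundle of instanton number $\pm\frac12\langle\lambda,\lambda\rangle\,p_1$.

- For $Spin(2n+1)$, the inclusion $SO(3)\subset SO(2n+1)$ has $\langle\lambda,\lambda\rangle=1$.
- For $Sp(4k+2)$, the diagonal $Sp(1)$ gives a homomorphism with $\langle\lambda,\lambda\rangle=2k+1$.

In both cases the instanton number is half-odd, as the proof of Theorem 2(b) requires.
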